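\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\eop}{\hfill\rule{0.2cm}{0.2cm}\par\medskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On an energy proof of the one component Serrin-type criterion
for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chae and Wolf that a weak Leray solution
of the Navier-Stokes equations in $\R^3$, with data in $L^2\cap L^3$, is regular
if $u_3\in L^p(0,T;L^q(\R^3))$, $\frac2p+\frac3q<1$, $3<q\le+\infty$.
The proof consists of two applications of Gronwall's lemma. The first bounds the
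kinetic energy on every horizontal plane, and the second turns this into an
explicit bound for $\|\nabla u\|_{L^2}$. No dyadic decomposition, partial
regularity theory or compactness argument is needed.

\medskip
\noindent{\bf keywords:} Navier-Stokes equations, one velocity component,
Serrin condition, weighted energy estimate
\end{abstract}

%======================================================================
\section{Introduction}

Fix $0<T<+\infty$. The subject of this paper is the Cauchy problem
\begin{equation}\label{nse}
\begin{cases}
\partial_tu+(u\cdot\nabla)u-\Delta u=-\nabla P,\qquad \nabla\cdot u=0
 &\text{in }\R^3\times(0,T),\\
u=u_0&\text{on }\R^3\times\{0\},
\end{cases}
\end{equation}
for a velocity field $u=(u_1,u_2,u_3)$ and a pressure $P$. Weak solutions of
finite energy exist for all time by the work of Leray \cite{ler}. Such a solution
is regular if it satisfies the Prodi-Serrin condition
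\begin{equation}\label{serrin}
u\in L^p(0,T;L^q(\R^3)),\qquad \frac2p+\frac3q\le1
\end{equation}
(see \cite{prodi,serrin}, and \cite{ess} for $q=3$). Equality in \eqref{serrin}
corresponds to invariance under the scaling
\begin{equation}\label{scal}
u(x,t)\mapsto\lambda u(\lambda x,\lambda^2t),\qquad\lambda>0.
\end{equation}

Neustupa, Novotn\'y and Penel \cite{nnp} showed that a condition on $u_3$ alone
suffices when $\frac2p+\frac3q\le\frac12$. Energy methods then enlarged the range
of exponents \cite{kz,ct,zp}, reaching $\frac2p+\frac3q\le\frac34+\frac1{2q}$,
$q>\frac{10}3$. Chae and Wolf \cite{cw} obtained the whole range
$\frac2p+\frac3q<1$, and Wang, Wu and Zhang \cite{wwz} included the case of
equality for $3<q<+\infty$, with the Lorentz space $L^{p,1}$ in time. For scaling
invariant conditions on $u_3$ in Sobolev and Besov spaces we refer to
\cite{cz,hllz,gxz}.

The proofs in \cite{cw,wwz} have two stages. First, the local energy inequality is
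tested with a backward heat kernel in the variable $x_3$. A double dyadic
decomposition of the pressure term and an iteration over scales then bound the
scaled local energies. Second, a blow-up argument produces a limit with $u_3=0$.
One concludes by an $\varepsilon$-regularity theorem of the type proved in
\cite{ckn}, together with an earlier local one component criterion (for related
compactness arguments see \cite{krz,kn}).

\medskip
Our purpose is to prove the theorem of Chae and Wolf by the energy method alone.
Each of the two stages will be replaced by a linear differential inequality.

\medskip
We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and
$\Delta'=\partial_1^2+\partial_2^2$. The norm of $L^r(\R^3)$ is $\|\cdot\|_r$, and
$r'=\frac r{r-1}$. Integrals with no indicated domain are taken over $\R^3$.
The space $L^2_\sigma$ consists of the divergence free fields in $L^2(\R^3)$, and
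$H^\infty=\bigcap_{m\in\N}W^{m,2}(\R^3)$. For matrices,
$A:B=\sum A_{ij}B_{ij}$, and for a matrix field $F$ we put
\[
\mathscr J(F)=\sum_{i,j=1}^3(-\Delta)^{-1}\partial_i\partial_jF_{ij}.
\]
The letter $c$ denotes positive constants which depend at most on $p$ and $q$.

\begin{defin}
A {\it weak Leray solution} is a distributional solution
$u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;W^{1,2}(\R^3))$ of \eqref{nse} which is
weakly continuous in $L^2$ on $[0,T]$, takes the value $u_0$ at $t=0$, and satisfies
\[
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\le\|u_0\|_2^2,\qquad 0\le t\le T .
\]
A solution is {\it regular} on a time interval $I$ if
$u\in C^\infty(I;W^{m,2}(\R^3))$ for all $m\in\N$. Its pressure is then
$P=\mathscr J(u\otimes u)$, and $P(t)\in H^\infty$ for $t\in I$.
\end{defin}

The following is the main theorem of \cite{cw}.

\begin{thm}\label{main}
Let $u$ be a weak Leray solution of \eqref{nse} with
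$u_0\in L^2_\sigma\cap L^3(\R^3)$. If
\begin{equation}\label{cond}
u_3\in L^p(0,T;L^q(\R^3)),\qquad \frac2p+\frac3q<1,\qquad 3<q\le+\infty,
\end{equation}
then $u$ is regular on $(0,T]$.
\end{thm}

We shall deduce it from two a priori estimates. They involve the energy on
horizontal planes,
\[
U(x_3,t)=\int_{\R^2}|u(x',x_3,t)|^2\,dx',\qquad
M=\sup_{0\le t<T}\ \sup_{x_3\in\R}U(x_3,t).
\]
Note that $M$ is invariant under \eqref{scal}.

\begin{thm}\label{apriori}
Let $0<T\le1$ and $3<q<+\infty$, and let $u$ be a regular solution of
\eqref{nse} on $[0,T)$.

1. Assume that $N:=\|u_3\|_{L^p(0,T;L^q(\R^3))}$ is finite for some $p<+\infty$
with $\frac2p+\frac3q<1$. Then
\begin{equation}\label{est1}
M\le e^{c(1+N^2)}\|u_0\|_{W^{1,2}}^2 .
\end{equation}

2. Assume that $M$ is finite, and define $p_0$ by $\frac2{p_0}+\frac3q=1$. Then
for $0\le t<T$
\begin{equation}\label{est2}
\|\nabla u(t)\|_2^2\le(1+cM^2)\|\nabla u_0\|_2^2\,
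\exp\Big(cM^{p_0}\int_0^t\|u_3\|_q^{p_0}\,ds\Big).
\end{equation}
\end{thm}

\begin{rem}
The idea of using a backward heat kernel in $x_3$ only, so that $u_3$ appears in
every flux term, is due to Chae and Wolf \cite{cw}. The function $U$ is taken from
\cite[Section 2]{wwz}. There it is bounded for a model equation without pressure,
and the nonlocal pressure is named as the obstacle to a direct argument. We
remove this obstacle by adding to the heat kernel a caloric tail, which is bounded
below by $\tau^\varepsilon/\rho$ up to a constant. Here $\tau$ is the backward time
and $\rho=(x_3^2+\tau)^{1/2}$. Since $\rho$ is Lipschitz, the pressure can then be
estimated by a single commutator. Commuting a weight with a singular integral is
a classical device (cf.\ Stein \cite{st57}).
\end{rem}

\begin{rem}
In the second part we couple the estimates for $\nabla'u$ and $\nabla u$, as was
done in \cite{kz,ct,zp}, and Lemma \ref{horiz} below comes from those papers. The
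additional ingredient is the inequality $\|u\|_6^6\le cM^2\|\Delta'u\|_2^2$. It
makes the coupling linear, so that nothing is lost in the exponents.
\end{rem}

\begin{rem}
Apart from standard interpolation inequalities, we use only the
Calder\'on-Zygmund inequality and the classical local theory recalled in
Section 2. The local criterion for suitable weak solutions, which is also proved
in \cite{cw}, and the Lorentz space refinement of \cite{wwz} are neither used nor
reproved here.
\end{rem}

%======================================================================
\section{Proof of Theorem \ref{main}}

We recall the local theory (Kato \cite{kato}, Leray \cite{ler}, and the
weak-strong uniqueness theorem \cite{prodi,serrin}; see also \cite{rrs}). For
$u_0\in L^2_\sigma\cap L^3(\R^3)$ there are $T_*\in(0,+\infty]$ and a solution
$v\in C([0,T_*);L^2\cap L^3)$ with $v(0)=u_0$ such that
\begin{itemize}
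\item[(a)] $v$ is regular on $(0,T_*)$;
\item[(b)] if $T_*<+\infty$, then $\|\nabla v(t)\|_2\to+\infty$ as $t\nearrow T_*$;
\item[(c)] every weak Leray solution on $(0,T)$ with data $u_0$ equals $v$ on
$[0,T]\cap[0,T_*)$.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{main}:} We may assume that $p$ and $q$ are
finite. Indeed, if $p=+\infty$, we replace $p$ by a large finite number. If
$q=+\infty$, then $\|u_3\|_r\le\|u_3\|_2+\|u_3\|_\infty$ for $r\ge2$, so
\eqref{cond} also holds with a large finite $r$ in place of $q$.

By (a) and (c) it suffices to show that $T_*>T$. Suppose that $T_*\le T$, and
choose $t_1\in(0,T_*)$ with $T_*-t_1\le1$. Then $u=v$ is regular on $[t_1,T_*)$,
and we apply Theorem \ref{apriori} with initial time $t_1$. The first part gives
$M<+\infty$. Since $p_0<p$, the second part shows that $\|\nabla v(t)\|_2$ is
bounded on $[t_1,T_*)$. This contradicts (b). \eop

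%======================================================================
\section{Proof of Theorem \ref{apriori}}

We begin with the weight for the first part. Let
$G(z,\tau)=(4\pi\tau)^{-1/2}e^{-z^2/(4\tau)}$ be the heat kernel on $\R$. For
$0<\varepsilon<1$ define
\begin{equation}\label{W}
W(z,\tau)=1+G(z,\tau)+\int_0^2G(z,\tau+s)\,s^{\varepsilon-1}\,ds,
\qquad z\in\R,\ \tau>0 .
\end{equation}
Then $\partial_\tau W=\partial_z^2W$, $W\ge G$, and
$\int_\R(W-1)\,dz=1+2^\varepsilon/\varepsilon$.

\begin{lem}\label{weight}
Let $z\in\R$, $0<\tau\le1$ and $\rho=(z^2+\tau)^{1/2}$. Then
\begin{equation}\label{Wb}
|\partial_zW(z,\tau)|\le C\rho^{-2},\qquad
\rho^{-1}\le C\tau^{-\varepsilon}\,W(z,\tau),
\end{equation}
where $C$ depends only on $\varepsilon$.
\end{lem}

\noindent{\bf Proof:} The function $(1+\xi^2)|\xi|e^{-\xi^2/4}$ is bounded. Hence
\[
|\partial_zG(z,\tau+s)|\le c(z^2+\tau+s)^{-1}\le c\rho^{-2}\qquad\forall s\ge0,
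\]
which gives the first bound. The second is clear if $\rho\ge1$, because $W\ge1$.
If $\rho<1$, we keep only the interval $\rho^2\le s\le2\rho^2$ in \eqref{W}. There
we have $z^2\le\rho^2\le\tau+s\le3\rho^2$, so that
\[
G(z,\tau+s)\ge c\rho^{-1},\qquad s^{\varepsilon-1}\ge\tfrac12\tau^\varepsilon\rho^{-2}.
\]
The interval has length $\rho^2$, and therefore $W\ge c\tau^\varepsilon\rho^{-1}$. \eop

The next lemma serves for the second part. It is known (cf.\ \cite{kz,ct,zp}),
and we include its proof.

\begin{lem}\label{horiz}
If $u\in H^\infty$ is divergence free, then
\[
\Big|\int(u\cdot\nabla)u\cdot\Delta'u\,dx\Big|
\le c\int|u_3|\,|\nabla u|\,|\nabla\nabla'u|\,dx .
\]
\end{lem}

\noindent{\bf Proof:} Integrating by parts and using $\nabla\cdot u=0$, we find
\[
\int(u\cdot\nabla)u\cdot\Delta'u\,dx
=-\sum_{k=1}^2\sum_{i,j=1}^3\int\partial_ku_j\,\partial_ju_i\,\partial_ku_i\,dx .
\]
A term with $i=3$ or $j=3$ contains the factor $\partial_ku_3$. Moving this
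horizontal derivative onto the other two factors gives the required bound. The
remaining integrands add up to $L^2:L$, where $L$ is the $2\times2$ matrix
$L_{ij}=\partial_ju_i$, $i,j\le2$. Since $L^2=(\trace L)L-(\det L)I$ and
$\trace L=-\partial_3u_3$, we have
\[
L^2:L=-\partial_3u_3\,\big(|L|^2-\det L\big).
\]
An integration by parts in $x_3$ bounds the integral of this expression by
$c\int|u_3||\nabla'u||\partial_3\nabla'u|\,dx$. \eop

\noindent{\bf Proof of Theorem \ref{apriori}.} {\it First statement.}
Define $\theta\in(0,\frac12)$ and $\varepsilon\in(0,\frac14)$ by
\begin{equation}\label{exps}
\theta=\frac3{2q},\qquad \frac1p+\theta+2\varepsilon=\frac12 .
\end{equation}
The positivity of $\varepsilon$ is exactly the assumption $\frac2p+\frac3q<1$.
We shall use the trace inequality
\begin{equation}\label{tr}
\sup_{x_3\in\R}\int_{\R^2}|h(x',x_3)|^2\,dx'\le2\|h\|_2\|\partial_3h\|_2
\le\|h\|_{W^{1,2}}^2 .
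\end{equation}
It settles the case $t=0$ in \eqref{est1}, and it shows that $U$ is bounded and
continuous on $\R\times[0,t_0]$ for each $t_0<T$. By translation in $x_3$, it is
enough to estimate $U(0,t_0)$ for a fixed $t_0\in(0,T)$.

For $0\le t<t_0$ put $\tau=t_0-t\in(0,1)$, $w(x,t)=W(x_3,\tau)$ and
\[
E(t)=\int|u|^2w\,dx,\qquad D(t)=\int|\nabla u|^2w\,dx .
\]
We multiply \eqref{nse} by $2uw$ and integrate. For $t<t_0$ the weight and its
derivatives are bounded in $x$, so integration by parts is allowed. Since
$\partial_tw+\Delta w=0$ and $\nabla'w=0$, we obtain
\[
E'+2D=\int(|u|^2+2P)\,u_3\,\partial_3w\,dx .
\]
Let $\rho=(x_3^2+\tau)^{1/2}$. By the first bound in \eqref{Wb} and H\"older's
inequality,
\[
E'+2D\le c\|u_3\|_q\,\big\|\rho^{-2}(|u|^2+2|P|)\big\|_{q'} .
\]
We estimate the last norm by Lemma \ref{press} of the appendix. By the second
bound in \eqref{Wb}, the quantities in that lemma satisfy
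$A\le c\tau^{-\varepsilon}E$ and $B\le c\tau^{-\varepsilon}D$. Thus
\[
E'+2D\le c\,g\,\big(E^{1-\theta}D^\theta+\tau^{-\theta}E\big),\qquad
g(t):=\tau^{-\frac12-\varepsilon}\|u_3(t)\|_q ,
\]
and Young's inequality yields
\begin{equation}\label{gr1}
E'\le c\,\big(g^{\frac1{1-\theta}}+\tau^{-\theta}g\big)E .
\end{equation}
According to \eqref{exps}, we have $1-\theta=\frac1p+\frac1r$ with
$\frac1r=\frac12+2\varepsilon$, and $\frac1{p'}=\frac12+\theta+2\varepsilon$.
Hence, by H\"older's inequality in time,
\begin{align*}
\|g\|_{L^{1/(1-\theta)}(0,t_0)}
 &\le N\|\tau^{-\frac12-\varepsilon}\|_{L^r(0,1)}\le cN,\\
\|\tau^{-\theta}g\|_{L^1(0,t_0)}
 &\le N\|\tau^{-\frac12-\theta-\varepsilon}\|_{L^{p'}(0,1)}\le cN .
\end{align*}
As $\frac1{1-\theta}<2$, Gronwall's lemma applied to \eqref{gr1} gives
$E(t)\le e^{c(1+N^2)}E(0)$ for all $t<t_0$.

At the initial time, \eqref{tr} and $\int_\R(W-1)\,dz\le c$ imply
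\[
E(0)=\|u_0\|_2^2+\int_\R U(z,0)\big(W(z,t_0)-1\big)\,dz\le c\|u_0\|_{W^{1,2}}^2 .
\]
At the final time, since $W\ge G$ and $U$ is bounded and continuous,
\[
E(t)\ge\int_\R U(z,t)\,G(z,t_0-t)\,dz\longrightarrow U(0,t_0)
\qquad\text{as }t\nearrow t_0 .
\]
This proves \eqref{est1}.

\medskip
{\it Second statement.} Agmon's inequality in the plane reads
$\|h\|_{L^\infty}^2\le c\|h\|_{L^2}\|\Delta'h\|_{L^2}$, and it gives
\[
\|h\|_{L^6(\R^2)}^6\le\|h\|_{L^\infty(\R^2)}^4\|h\|_{L^2(\R^2)}^2
\le c\|h\|_{L^2(\R^2)}^4\|\Delta'h\|_{L^2(\R^2)}^2 .
\]
Taking $h=u(\cdot,x_3,t)$ and integrating in $x_3$, we get
\begin{equation}\label{L6}
\|u\|_6^6\le cM^2\|\Delta'u\|_2^2\le cM^2\|\nabla\nabla'u\|_2^2 .
\end{equation}
Next, the identity
$\int|\partial_ju_i|^3dx=-2\int u_i|\partial_ju_i|\partial_j^2u_i\,dx$ and
H\"older's inequality show that $\|\nabla u\|_3^2\le c\|u\|_6\|\Delta u\|_2$.
Testing \eqref{nse} with $-\Delta u$, we therefore find
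\[
\frac12\frac d{dt}\|\nabla u\|_2^2+\|\Delta u\|_2^2
\le\|u\|_6\|\nabla u\|_3\|\Delta u\|_2
\le c\|u\|_6^{\frac32}\|\Delta u\|_2^{\frac32}.
\]
By Young's inequality and \eqref{L6}, there is an absolute constant $c_1$ with
\begin{equation}\label{full}
\frac d{dt}\|\nabla u\|_2^2+\|\Delta u\|_2^2\le c_1M^2\|\nabla\nabla'u\|_2^2 .
\end{equation}
Now we test \eqref{nse} with $-\Delta'u$. Lemma \ref{horiz} and the inequalities
of Young, H\"older and Gagliardo-Nirenberg give
\begin{equation}\label{hor}
\begin{split}
\frac d{dt}\|\nabla'u\|_2^2+\|\nabla\nabla'u\|_2^2
&\le c\|u_3\nabla u\|_2^2\le c\|u_3\|_q^2\|\nabla u\|_{\frac{2q}{q-2}}^2\\
&\le c\|u_3\|_q^2\|\nabla u\|_2^{2-\frac6q}\|\Delta u\|_2^{\frac6q}.
\end{split}
\end{equation}
Set $Y=\|\nabla u\|_2^2+c_1M^2\|\nabla'u\|_2^2$. When we add $c_1M^2$ times
\eqref{hor} to \eqref{full}, the terms $\|\nabla\nabla'u\|_2^2$ cancel. Since
$p_0=\frac{2q}{q-3}$, Young's inequality gives
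\begin{align*}
Y'+\|\Delta u\|_2^2
&\le c\,(M\|u_3\|_q)^2\|\nabla u\|_2^{2-\frac6q}\|\Delta u\|_2^{\frac6q}\\
&\le\|\Delta u\|_2^2+c\,(M\|u_3\|_q)^{p_0}\,Y .
\end{align*}
Gronwall's lemma now yields \eqref{est2}. \eop

%======================================================================
\appendix
\section{Appendix}

Here we prove the pressure estimate used in Section 3. We need two standard facts
about $\mathscr J$ (see \cite{st70}). It is bounded on $L^r(\R^3)$ for
$1<r<+\infty$, and for smooth integrable $F$
\begin{equation}\label{kernel}
\mathscr J(F)(x)=-\tfrac13\trace F(x)+\text{p.v.}\int K(x-y):F(y)\,dy ,
\end{equation}
where $K=\nabla^2\frac1{4\pi|x|}$ satisfies $|K(x)|\le c|x|^{-3}$.

\begin{lem}\label{press}
Let $3<q<+\infty$, $\theta=\frac3{2q}$, $\tau>0$ and
$\rho(x)=(x_3^2+\tau)^{1/2}$. For a vector field $u\in H^\infty$ put
\[
P=\mathscr J(u\otimes u),\qquad A=\int\frac{|u|^2}\rho\,dx,\qquad
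B=\int\frac{|\nabla u|^2}\rho\,dx .
\]
Then, with $c$ depending only on $q$,
\begin{equation}\label{A1}
\big\|\rho^{-2}(|u|^2+2|P|)\big\|_{q'}
\le c\,\tau^{-\frac12}\big(A^{1-\theta}B^\theta+\tau^{-\theta}A\big).
\end{equation}
\end{lem}

\noindent{\bf Proof:} Let $f=\rho^{-1/2}u$, so that $u\otimes u=\rho f\otimes f$
and $\|f\|_2^2=A$. By \eqref{kernel},
\[
P(x)=\rho(x)\mathscr J(f\otimes f)(x)
+\int\big(\rho(y)-\rho(x)\big)K(x-y):(f\otimes f)(y)\,dy .
\]
Since $|\rho(y)-\rho(x)|\le|x-y|$ and $\rho\ge\tau^{1/2}$, it follows that
\begin{equation}\label{A2}
\frac{|u|^2+2|P|}{\rho^2}
\le\tau^{-\frac12}\big(|f|^2+2|\mathscr J(f\otimes f)|\big)
+c\int\frac{|f(y)|^2}{\rho(x)^2|x-y|^2}\,dy .
\end{equation}

Consider the first term on the right. From $|\nabla\rho|\le1$ we get
$\|\nabla f\|_2\le B^{1/2}+\tau^{-1/2}A^{1/2}$. By the Calder\'on-Zygmund and
Gagliardo-Nirenberg inequalities, the $L^{q'}$ norm of this term is at most
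\[
c\tau^{-\frac12}\|f\|_{2q'}^2
\le c\tau^{-\frac12}\|f\|_2^{2-2\theta}\|\nabla f\|_2^{2\theta}
\le c\tau^{-\frac12}\big(A^{1-\theta}B^\theta+\tau^{-\theta}A\big).
\]

For the second term, note that $3<q<+\infty$ means $0<2q'-2<1$. We integrate first
in $x'$, and then substitute $x_3=\tau^{1/2}\xi$, $y_3=\tau^{1/2}\eta$. This gives
\begin{align*}
\int\frac{dx}{\rho(x)^{2q'}|x-y|^{2q'}}
&=c\int_\R\frac{|x_3-y_3|^{2-2q'}}{(x_3^2+\tau)^{q'}}\,dx_3\\
&=c\,\tau^{\frac32-2q'}\int_\R\frac{|\xi-\eta|^{2-2q'}}{(1+\xi^2)^{q'}}\,d\xi
\le c\,\tau^{\frac32-2q'} .
\end{align*}
The last bound is uniform in $\eta$, as one sees by treating $|\xi-\eta|\le1$ and
$|\xi-\eta|>1$ separately. Since $\frac3{2q'}-2=-\frac12-\theta$, Minkowski's
integral inequality bounds the $L^{q'}$ norm of the second term in \eqref{A2} by
$c\tau^{-\frac12-\theta}A$. This completes the proof of \eqref{A1}. \eop

%======================================================================
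\begin{thebibliography}{99}

\bibitem{ckn} L. Caffarelli, R. Kohn and L. Nirenberg, {\it Partial regularity of
suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math.
35 (1982), 771--831.

\bibitem{ct} C. Cao and E. S. Titi, {\it Regularity criteria for the
three-dimensional Navier-Stokes equations}, Indiana Univ. Math. J. 57 (2008),
2643--2661.

\bibitem{cw} D. Chae and J. Wolf, {\it On the Serrin-type condition on one
velocity component for the Navier-Stokes equations}, Arch. Ration. Mech. Anal.
240 (2021), 1323--1347; arXiv:1911.02699.

\bibitem{cz} J.-Y. Chemin and P. Zhang, {\it On the critical one component
regularity for 3-D Navier-Stokes systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 49
(2016), 131--167.

\bibitem{ess} L. Escauriaza, G. Seregin and V. \v Sver\'ak,
{\it $L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness},
Russian Math. Surveys 58 (2003), 211--250.

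\bibitem{gxz} M. Guo, S. Xiong and C. Zhao, {\it A critical one-component
regularity criteria for the three-dimensional Navier-Stokes equations},
arXiv:2609.34637.

\bibitem{hllz} B. Han, Z. Lei, D. Li and N. Zhao, {\it Sharp one component
regularity for Navier-Stokes}, Arch. Ration. Mech. Anal. 231 (2019), 939--970.

\bibitem{kn} K. Kang and D. D. Nguyen, {\it Local regularity criteria in terms of
one velocity component for the Navier-Stokes equations}, J. Math. Fluid Mech. 25
(2023); arXiv:2206.02490.

\bibitem{kato} T. Kato, {\it Strong $L^p$-solutions of the Navier-Stokes equation
in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.

\bibitem{krz} I. Kukavica, W. Rusin and M. Ziane, {\it An anisotropic partial
regularity criterion for the Navier-Stokes equations}, J. Math. Fluid Mech. 19
(2017), 123--133.

\bibitem{kz} I. Kukavica and M. Ziane, {\it One component regularity for the
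Navier-Stokes equations}, Nonlinearity 19 (2006), 453--469.

\bibitem{ler} J. Leray, {\it Sur le mouvement d'un liquide visqueux emplissant
l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{nnp} J. Neustupa, A. Novotn\'y and P. Penel, {\it An interior regularity
of a weak solution to the Navier-Stokes equations in dependence on one component
of velocity}, in: Topics in Mathematical Fluid Mechanics, Quad. Mat. 10 (2002),
163--183.

\bibitem{prodi} G. Prodi, {\it Un teorema di unicit\`a per le equazioni di
Navier-Stokes}, Ann. Mat. Pura Appl. 48 (1959), 173--182.

\bibitem{rrs} J. C. Robinson, J. L. Rodrigo and W. Sadowski, {\it The
Three-Dimensional Navier-Stokes Equations: Classical Theory}, Cambridge Univ.
Press, 2016.

\bibitem{serrin} J. Serrin, {\it The initial value problem for the Navier-Stokes
equations}, in: Nonlinear Problems, Univ. Wisconsin Press, 1963, 69--98.

\bibitem{st57} E. M. Stein, {\it Note on singular integrals}, Proc. Amer. Math.
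Soc. 8 (1957), 250--254.

\bibitem{st70} E. M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{wwz} W. Wang, D. Wu and Z. Zhang, {\it Scaling-invariant Serrin criterion
via one velocity component for the Navier-Stokes equations}, Ann. Inst. H.
Poincar\'e C Anal. Non Lin\'eaire 41 (2024), 159--185; arXiv:2005.11906.

\bibitem{zp} Y. Zhou and M. Pokorn\'y, {\it On the regularity of the solutions of
the Navier-Stokes equations via one velocity component}, Nonlinearity 23 (2010),
1097--1107.

\end{thebibliography}
\end{document}
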